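# A short proof of the sharp defective log-Sobolev inequality on step-two Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Calzi and Gordina proved that the heat kernel measure of an H-type group satisfies a defective logarithmic Sobolev inequality with gradient constant $\vartheta$ if and only if $\vartheta>4$. Their proof rests on precise asymptotics of the heat kernel and its derivatives. We give a short proof that uses neither asymptotics nor a formula for the kernel. It works on every Carnot group of step two.

## 1. Introduction

### The theorem

Let $[\cdot,\cdot]:\mathbb R^k\times\mathbb R^k\to\mathbb R^m$, with $m\ge1$, be a skew-symmetric bilinear map whose values span $\mathbb R^m$. Let $G=\mathbb R^k\times\mathbb R^m$, with product
$$(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big).$$
Set
$$X_j=\partial_{x_j}+\tfrac12[x,e_j]\cdot\partial_z,\qquad \nabla=(X_1,\dots,X_k),\qquad \Delta=\sum_{j=1}^kX_j^2 .$$
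Every step-two Carnot group, with any inner product on its first layer, has this form. The H-type groups are a special case, with $k=2n$.

Let $p_t$ be the kernel of $P_t=e^{t\Delta}$ with respect to Lebesgue measure, which is a Haar measure, and let $d\mu_t=p_t\,dg$. Let $W^{1,2}(\mu_t)$ be the completion of $C_c^\infty(G)$ for the norm $(\int(f^2+|\nabla f|^2)\,d\mu_t)^{1/2}$. We say that $\mathrm{DLS}(\vartheta,\eta)$ holds if
$$\int f^2\log f^2\,d\mu_t-\Big(\int f^2d\mu_t\Big)\log\int f^2d\mu_t\ \le\ \eta\int f^2d\mu_t+\vartheta t\int|\nabla f|^2d\mu_t \tag{1}$$
for all $t>0$ and all $f\in W^{1,2}(\mu_t)$.

**Theorem.** *Let $G$ be a Carnot group of step two.*

**(a)** *Let $\vartheta>4$. Define $\varepsilon\in(0,\frac12)$ by $(1-\varepsilon)(1-2\varepsilon)=4/\vartheta$. Then $\mathrm{DLS}(\vartheta,\eta)$ holds with*
$$\eta=\vartheta k\Big(\frac{24k}{\varepsilon}\Big)^3+\frac1{1-\varepsilon}\log\int_G p_{1/2}^{\,\varepsilon}\,dg+\log p_\vartheta(0)+4\ \in[0,\infty). \tag{2}$$

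**(b)** *If $\vartheta\le4$, then $\mathrm{DLS}(\vartheta,\eta)$ fails for every $\eta$.*

Thus the infimum of the admissible $\vartheta$ is $4$, and it is not attained. On an H-type group the function $p_t$ depends only on $n$ and $m$ (see [1, §3.1]). So the defect (2), like the one in [1], then depends only on $\vartheta,n,m$. We have not tried to minimize it.

### Previous results

For H-type groups, the theorem, with a different defect, is the main result of Antonelli, Calzi and Gordina [1, Theorem 1.3]. They make the classical substitution $\psi=f\sqrt{p_t}$ and apply the Sobolev inequality. The main work is to decide when the resulting potential is bounded below. For this they use the expansions of Bruno and Calzi [5] for the kernel and its first two derivatives in four asymptotic regions, together with inequalities for Bessel functions. Their proof of (b) also uses these expansions. Appendix B of [1] describes the obstacles to extending this method, which arise already for non-isotropic Heisenberg groups. We know of no other proof of the theorem.

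The inequality with $\eta=0$ and an unspecified $\vartheta$ follows from the gradient bound of H.-Q. Li [12], which was extended to H-type groups in [7, 11]. Baudoin and Yang [4] have recently proved that bound on all Carnot groups, without asymptotics. They start from a Li–Yau inequality and deduce a lower bound for $\partial_t\log p_t$ [4, Lemma 4.5], as we do below. Their results on Carnot groups have unspecified leading constants, so they do not locate the threshold $4$.

### What is new

The extension to all step-two groups is new, to our knowledge. Three short arguments replace the asymptotic analysis.

1. **A Li–Yau inequality with coefficient arbitrarily close to $1$** (Lemma 1). The underlying computation is due to Bakry, Baudoin, Bonnefont and Qian [2] and to Baudoin and Garofalo [3]. The power weights used there keep the coefficient away from $1$. We use a weight with a spike at the final time.
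2. **A bound for $-\log p_1$ in terms of $\Delta p_1/p_1$, again with coefficient close to $1$** (Lemma 2). It follows from Jensen's inequality at the midpoint of the Brownian bridge.
3. **Test functions for (b) that do not involve the kernel** (Section 4). After averaging over a translation parameter, their energy is an exact Gaussian integral.

The remaining steps are standard, and we prove them too. No result of [1]–[5] is used in the proof.

## 2. Standard facts

We use the following basic properties of the heat kernel. See [8], [9, Chapter 1] and [14, Chapter IV] for the first, and [10] for the second.

* The operator $\Delta$ is essentially self-adjoint on $C_c^\infty(G)$, and $P_tF(g)=\int F(h)\,p_t(h^{-1}g)\,dh$. Each $p_t$ is a strictly positive Schwartz function of integral $1$, and
$$p_t(g^{-1})=p_t(g),\qquad p_t(x,z)=t^{-k/2-m}\,p_1(x/\sqrt t,\,z/t).$$
* The measure $\mu_1$ is the law of $\big(B_1,\frac12\int_0^1[B_t,dB_t]\big)$, where $B$ is Brownian motion in $\mathbb R^k$ with covariance $2tI$.

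By scaling, it suffices to treat $t=1$ in (1). We write $p=p_1$ and $\mu=\mu_1$. Integrals with no measure indicated are Lebesgue integrals.

A smooth $f$ with $f,|\nabla f|\in L^2(\mu)$ belongs to $W^{1,2}(\mu)$. To see this, multiply by cutoffs $\kappa(x/R,z/R^2)$, whose horizontal gradients are $O(1/R)$.

Put $\Box=\partial_t-\Delta$. Suppose that $(w_t)_{s\le t\le1}$ is a constant plus a $C^1$ curve of Schwartz functions. Differentiating $P_{1-t}w_t$ gives Duhamel's formula
$$w_1=P_{1-s}w_s+\int_s^1P_{1-t}(\Box w_t)\,dt. \tag{3}$$

## 3. Proof of (a)

Fix $\vartheta$ and $\varepsilon$ as in (a), and set
$$\beta=1-\varepsilon,\qquad N=\frac{24k}{\varepsilon},\qquad K=kN^3,\qquad A=\log\int p_{1/2}^{\,\varepsilon},\qquad S=\frac{\Delta p}{p}+2K .$$
The constant $A$ is finite because $p_{1/2}$ is a Schwartz function.

**Lemma 1.** *For every $t>0$,*
$$\beta\,\frac{|\nabla p_t|^2}{p_t}\le\Delta p_t+\frac Kt\,p_t .$$

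*Proof.* Let $\delta>0$, $u_t=p_{t+\delta}+\delta$ and $\ell=\log u$, so that $\Box u=0$. The fields $Z_{ij}=X_iX_j-X_jX_i=[e_i,e_j]\cdot\partial_z$ commute with $X_1,\dots,X_k$. Write
$$|Z\ell|^2=\sum_{i,j}(Z_{ij}\ell)^2,\qquad |\nabla Z\ell|^2=\sum_{i,j}|\nabla Z_{ij}\ell|^2 .$$
For every smooth $F$, the product rule gives
$$\Box(F^2/u)=2(F/u)\,\Box F-2u\,|\nabla(F/u)|^2 .$$
Apply this to $F=Z_{ij}u$ and to $F=X_ju$, using
$$\Box Z_{ij}u=0,\qquad \Box X_ju=-2\sum_iX_iZ_{ij}u=-2u\sum_i\big(X_iZ_{ij}\ell+X_i\ell\,Z_{ij}\ell\big).$$
Since $\sum_{i,j}X_i\ell\,X_j\ell\,Z_{ij}\ell=0$ by antisymmetry, we get
$$\begin{aligned}
u^{-1}\Box\big(u|Z\ell|^2\big)&=-2|\nabla Z\ell|^2,\\
u^{-1}\Box\big(u|\nabla\ell|^2\big)&=-2\sum_{i,j}(X_iX_j\ell)^2-4\sum_{i,j}X_j\ell\;X_iZ_{ij}\ell\\
&\le-\tfrac2k(\Delta\ell)^2-\tfrac12|Z\ell|^2+4\sqrt k\,|\nabla\ell|\,|\nabla Z\ell| .
\end{aligned}$$
The last line uses Cauchy–Schwarz and the fact that the matrix $(X_iX_j\ell)$ has trace $\Delta\ell$ and antisymmetric part $(\frac12Z_{ij}\ell)$.

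For $0\le t\le1$ define
$$a(t)=t^2\big(1+Nt^{N^2}\big),\qquad \gamma=a'+\frac{12k\,a^2}{t^3},\qquad w=u\Big(a|\nabla\ell|^2+\frac{t^3}6|Z\ell|^2\Big).$$
The weight is chosen so that $a(1)$ is large while $\int_0^1a^2/t^3$ stays bounded. Since $a\ge t^2$, the coefficient of $|Z\ell|^2$ in the resulting bound for $u^{-1}\Box w$ is nonpositive. Dropping that term and completing a square twice, we obtain
$$\begin{aligned}
u^{-1}\Box w&\le a'|\nabla\ell|^2-\frac{2a}k(\Delta\ell)^2+4\sqrt k\,a\,|\nabla\ell|\,|\nabla Z\ell|-\frac{t^3}3|\nabla Z\ell|^2\\
&\le\gamma|\nabla\ell|^2-\frac{2a}k(\Delta\ell)^2\\
&=\gamma\frac{\Delta u}u-\gamma\Delta\ell-\frac{2a}k(\Delta\ell)^2\ \le\ \gamma\frac{\Delta u}u+\frac{k\gamma^2}{8a}.
\end{aligned}$$
Formula (3) applies to $w$ because $u\ge\delta$. We have $w_0=0$, $P_{1-t}u_t=u_1$ and $P_{1-t}\Delta u_t=\Delta u_1$. Hence
$$(N+1)\frac{|\nabla u_1|^2}{u_1}\le w_1\le\Big(\int_0^1\gamma\Big)\Delta u_1+\frac k8\Big(\int_0^1\frac{\gamma^2}a\Big)u_1. \tag{4}$$

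It remains to bound the two integrals. First, $\int_0^1a^2/t^3\le2\int_0^1(t+N^2t^{2N^2+1})\,dt\le2$, so
$$N+1\le\int_0^1\gamma\le N+1+24k\le\frac{N+1}\beta .$$
Second, $0\le t\gamma/a\le N^2+2+12k(N+1)\le2N^2$, so
$$\int_0^1\frac{\gamma^2}{a}\le4N^4\int_0^1\frac a{t^2}\le8N^4 .$$
Divide (4) by $\int_0^1\gamma$ and let $\delta\to0$. This proves the lemma for $t=1$, and scaling gives it for all $t$. ∎

**Lemma 2.** *At every point of $G$,*
$$-\log p\le\frac S{\beta^2}+\frac A\beta .$$

*Proof.* Put $q=p_{1/2}$ and $L=P_{1/2}(q\log q)/p$. For $\delta>0$, the function $w_t=(p_t+\delta)\log(p_t+\delta)$ satisfies $\Box w_t=-|\nabla p_t|^2/(p_t+\delta)$. By (3) and Lemma 1,
$$0\le P_{1/2}w_{1/2}-w_1\le\frac1\beta\int_{1/2}^1\Big(\Delta p+\frac Kt\,p\Big)dt\le\frac{Sp}{2\beta}.$$
Let $\delta\to0$, using bounded convergence, and divide by $p$. This gives
$$\log p\le L\le\log p+\frac S{2\beta}. \tag{5}$$

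Fix $g\in G$ and consider the probability density
$$r(h)=\frac{q(h)\,q(h^{-1}g)}{p(g)}.$$
It is the density of the midpoint of the Brownian bridge from $0$ to $g$. We have
$$\int r(h)\log q(h)\,dh=L(g),\qquad\int r(h)\log q(h^{-1}g)\,dh=L(g^{-1}).$$
The first identity is the definition of $L$. The second follows from the substitution $h\mapsto gh$ and the symmetry of $p$ and $q$.

Both $p$ and $\Delta p=\partial_tp_t|_{t=1}$ are invariant under $g\mapsto g^{-1}$, and therefore so is $S$. The upper bound in (5) now gives
$$\int r\log r=L(g)+L(g^{-1})-\log p(g)\le\log p(g)+\frac{S(g)}\beta .$$
On the other hand, Jensen's inequality gives $\int r\log(q^\varepsilon/r)\le A$. With the lower bound in (5), this yields
$$\int r\log r\ge\varepsilon L(g)-A\ge\varepsilon\log p(g)-A .$$
The last two displays show that $-\beta\log p(g)\le S(g)/\beta+A$. ∎

The next lemma is a standard consequence of the boundedness of the heat kernel [6, Chapter 2]. We include a proof by Rumin's method [13].

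**Lemma 3.** *If $\psi\in C_c^\infty(G)$ and $\int\psi^2=1$, then*
$$\int\psi^2\log\psi^2\le\vartheta\int|\nabla\psi|^2+\log p_\vartheta(0)+4 .$$

*Proof.* Let $\psi_\lambda=\mathbf 1_{[0,\lambda]}(-\vartheta\Delta)\psi$. By the spectral theorem,
$$\vartheta\int|\nabla\psi|^2=\int_0^\infty\|\psi-\psi_\lambda\|_2^2\,d\lambda ,$$
and $\psi_\lambda=P_{\vartheta/2}F$ for some $F$ with $\|F\|_2\le e^{\lambda/2}$. Cauchy–Schwarz gives $\psi_\lambda^2\le e^\lambda\|p_{\vartheta/2}\|_2^2=e^\lambda p_\vartheta(0)$. At a point where $\Lambda:=\log(\psi^2/p_\vartheta(0))$ is positive, we therefore have
$$\int_0^\infty(\psi-\psi_\lambda)^2\,d\lambda\ge\psi^2\int_0^\Lambda\big(1-2e^{(\lambda-\Lambda)/2}\big)\,d\lambda\ge\psi^2(\Lambda-4).$$
At all other points the inequality between the outer terms is trivial. Integrate it over $G$. ∎

**Proof of (a).** Let $f\in C_c^\infty(G)$ with $\int f^2d\mu=1$, and put $\psi=f\sqrt p$. Then $\sqrt p\,\nabla f=\nabla\psi-\frac12\psi\nabla\log p$. Expanding the square and integrating by parts gives
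$$\int|\nabla f|^2d\mu=\int|\nabla\psi|^2+\frac14\int\psi^2\Big(2\frac{\Delta p}p-|\nabla\log p|^2\Big).$$
Lemma 1 gives $|\nabla\log p|^2\le S/\beta$. The definition of $\varepsilon$ says that $\frac\vartheta4(2-\frac1\beta)=\frac1{\beta^2}$. Hence, by Lemma 2,
$$\frac\vartheta4\Big(2\frac{\Delta p}p-|\nabla\log p|^2\Big)\ge\frac S{\beta^2}-\vartheta K\ge-\log p-\frac A\beta-\vartheta K .$$
Together with Lemma 3, this gives
$$\vartheta\int|\nabla f|^2d\mu\ge\int\psi^2\log\frac{\psi^2}p-\eta=\int f^2\log f^2\,d\mu-\eta ,$$
with $\eta$ as in (2).

By homogeneity, (1) holds on $C_c^\infty(G)$. It extends to $W^{1,2}(\mu)$ by Fatou's lemma along an almost everywhere convergent approximating sequence, since $s\log s\ge-1/e$. Taking $f=1$ shows that $\eta\ge0$. ∎

## 4. Proof of (b)

If $\vartheta\le4$, then $\mathrm{DLS}(\vartheta,\eta)$ implies $\mathrm{DLS}(4,\eta)$. Suppose that the latter holds. We test it on the exponentials that are extremal in the Gaussian inequality, cut off to thin slabs.

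Fix a nonzero $\xi\in\mathbb R^m$ and define a matrix $J$ by $Jx\cdot x'=\xi\cdot[x,x']$. Then $J\ne0$, because the brackets span $\mathbb R^m$. Fix also $\chi\in C_c^\infty((-1,1))$ with $\int\chi^2=1$. For $v\in\mathbb R^k$, put
$$\rho=e^{v\cdot x/2-|v|^2/4},\qquad d\nu=\rho\,d\mu,\qquad\zeta=\xi\cdot\big(z-\tfrac12[v,x]\big).$$
Then $\nu$ is a probability measure under which $x$ is Gaussian with mean $v$ and covariance $2I$. Also $\nabla\zeta=\frac12J(x-v)$.

For $y\in\mathbb R$, let
$$f_y=\sqrt\rho\;\chi(\zeta-y),\qquad M_v(y)=\int f_y^2\,d\mu=\int\chi(\zeta-y)^2\,d\nu .$$
Then $\int_{\mathbb R}M_v=1$, and
$$\nabla f_y=\sqrt\rho\,\Big(\tfrac14\chi(\zeta-y)\,v+\tfrac12\chi'(\zeta-y)\,J(x-v)\Big).$$
In particular $f_y\in W^{1,2}(\mu)$, and $\mathrm{DLS}(4,\eta)$ gives
$$\int f_y^2\log f_y^2\,d\mu-4\int|\nabla f_y|^2d\mu\le M_v(y)\big(\eta+\log\|M_v\|_\infty\big). \tag{6}$$

We integrate (6) in $y$. By Fubini's theorem and $\int\chi\chi'=0$,
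$$\int_{\mathbb R}\!\int f_y^2\log f_y^2\,d\mu\,dy=\int\log\rho\,d\nu+\int\chi^2\log\chi^2=\frac{|v|^2}4+\int\chi^2\log\chi^2,$$
$$4\int_{\mathbb R}\!\int|\nabla f_y|^2d\mu\,dy=\frac{|v|^2}4+\|\chi'\|_2^2\int|J(x-v)|^2d\nu=\frac{|v|^2}4+2\|\chi'\|_2^2\,\|J\|_{\mathrm{HS}}^2 .$$
The terms $|v|^2/4$ cancel, and what remains on the left of (6) does not depend on $v$. Therefore
$$\inf_{v\in\mathbb R^k}\|M_v\|_\infty>0. \tag{7}$$

We now show that (7) is false. Put $Y=\frac12\int_0^1[B_t,dB_t]$ and $\bar B=\int_0^1B_t\,dt$. By the Cameron–Martin formula, $\nu$ is obtained from the law of $(B_1,Y)$ by replacing $B_t$ with $B_t+tv$. Since $\int_0^1t\,dB_t=B_1-\bar B$, the measure $\nu$ is the law of
$$\Big(B_1+v,\ \ Y+\tfrac12[v,B_1]-[v,\bar B]\Big).$$
So under $\nu$ the variable $\zeta$ has the law of $\xi\cdot Y-Jv\cdot\bar B$.

The first term does not depend on $v$. When $Jv\ne0$, the second is Gaussian with variance $\frac23|Jv|^2$, so its density is at most $1/(2|Jv|)$. If $|\xi\cdot Y|\le R$ and $|\xi\cdot Y-Jv\cdot\bar B-y|\le1$, then $|Jv\cdot\bar B+y|\le R+1$. Hence, for every $R>0$,
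$$\|M_v\|_\infty\le\|\chi\|_\infty^2\,\sup_y\,\nu\big(|\zeta-y|\le1\big)\le\|\chi\|_\infty^2\Big(\mathbb P\big(|\xi\cdot Y|>R\big)+\frac{R+1}{|Jv|}\Big).$$
Let $|Jv|\to\infty$, and then $R\to\infty$. The right side tends to $0$, which contradicts (7). ∎
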